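\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\biex}{\mathrm{biex}}

\begin{document}
\title{The minimum degree threshold for $H$-free subgraphs\\ maximizing the number of blow-ups of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $H$ be an edge critical graph of chromatic number $m+1$. Alon and Shikhelman proved that in a large graph of minimum degree at least $(1-\epsilon)n$, every $H$-free subgraph with the most copies of the blow-up $K_m(t)$ is $m$-colorable, provided that $\epsilon=\epsilon(m,t)$ is small. They asked for the best possible $\epsilon$. We show that, as $t\to\infty$, it is $(\frac13+o(1))\frac{\ln t}{t}$ for $m=2$ and has order $\frac{\ln\ln t}{t}$ for every $m\ge3$.

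We also characterize the graphs that can replace $K_m(t)$ in such a theorem. This extends their result to all larger chromatic numbers, gives the polynomial error term they conjectured for general $H$, and is accompanied by an answer to their question on pentagons.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{T}, the largest $K_{r+1}$-free subgraph of a complete graph is $r$-partite. Erd\H{o}s \cite{E83} asked which other host graphs behave in this way. For $r=2$, Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} showed that a high minimum degree suffices, and Balogh, Keevash and Sudakov \cite{BKS} placed the required degree between $0.75n$ and $0.791n$. Bounds for larger $r$ appear in \cite{QXG}, and general forbidden graphs are treated in \cite{AShS}.

Alon and Shikhelman \cite{ASh} studied the problem in which edges are replaced by copies of a fixed graph $T$. We need some notation. A graph $G$ on $n$ vertices is \emph{$\epsilon$-dense} if $\delta(G)\ge(1-\epsilon)n$. A spanning subgraph of $G$ is \emph{$(T,H)$-extremal} if it is $H$-free and, subject to this, has the most copies of $T$. The complete $m$-partite graph with classes of size $t$ is denoted by $K_m(t)$. A graph is \emph{edge critical} if the deletion of some edge lowers its chromatic number.

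\begin{theorem}[\cite{ASh}]\label{thm:old}
For all $m\ge2$ and $t\ge1$ there is an $\epsilon>0$ with the following property. If $H$ is edge critical, $\chi(H)=m+1$, and $G$ is an $\epsilon$-dense graph on sufficiently many vertices, then every $(K_m(t),H)$-extremal subgraph of $G$ is $m$-colorable.
\end{theorem}

Let $\epsilon(m,t)$ be the supremum of all such $\epsilon$. The paper \cite{ASh} ends with four problems. They ask for the best possible minimum degree, for a version with $\chi(H)>m+1$, for a polynomial error term when $H$ is not edge critical, and for other graphs $T$, notably the pentagon. Our main result settles the first problem for large blow-ups, asymptotically when $m=2$ and up to a constant factor when $m\ge3$.

\begin{theorem}\label{thm:main}
As $t\to\infty$,
$$\epsilon(2,t)=\Big(\frac13+o(1)\Big)\frac{\ln t}{t},\qquad\text{and}\qquad
\epsilon(m,t)=\Theta\Big(\frac{\ln\ln t}{t}\Big)\quad\text{for every fixed }m\ge3 .$$
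\end{theorem}

The proof gives more on both sides of the threshold. For $\chi(H)=r+1\ge3$, let $\mathcal D(H)$ be the family of graphs induced by two color classes in some proper $(r+1)$-coloring of $H$. Following Allen \cite{Al}, let $\biex(n,H)$ be the maximum number of edges in a graph on $n$ vertices that contains no member of $\mathcal D(H)$. This number is $O(n^{2-1/v(H)})$ by \cite{KST}. It is $0$ if $H$ is edge critical and $n\ge v(H)$. Below the threshold, and for \emph{every} $H$ with $\chi(H)=m+1$, the extremal subgraphs become $m$-colorable after $O(\biex(n,H))$ edges are deleted. Above it, $K_{m+1}$-free subgraphs can beat all $m$-partite subgraphs by a constant factor.

The next theorem describes the graphs $T$ for which some positive $\epsilon$ exists. Let $2\le\chi(T)\le r$. Call $T$ \emph{$r$-stable} if every $K_{r+1}$-free graph on $n$ vertices whose number of copies of $T$ is within $o(n^{v(T)})$ of the maximum differs from a complete $r$-partite graph in $o(n^2)$ pairs. This is the weak Tur\'an-stability of Gerbner \cite{Ge}.

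\begin{theorem}\label{thm:stable}
Let $2\le\chi(T)\le r$. The following are equivalent.
\begin{enumerate}
\item $T$ is $r$-stable.
\item There is an $\epsilon=\epsilon(T,r)>0$ such that for every $H$ with $\chi(H)=r+1$, every $(T,H)$-extremal subgraph of an $\epsilon$-dense graph on $n>n_0(T,H)$ vertices can be made $r$-colorable by deleting $O(\biex(n,H))$ edges.
\end{enumerate}
\end{theorem}

For complete hosts and edge critical $H$, the passage from stability to an exact result is due to Gerbner \cite{Ge}; see also \cite{CL}. Gerbner and Hama Karim \cite{GH} proved that every complete multipartite graph $T$ is $r$-stable for all $r\ge\chi(T)$. Wang, Kang and Zhao \cite{WKZ} proved that every graph $T$ with an edge is $r$-stable for $r\ge168e(T)$. We thus get the following, which solves the second and third problems.

\begin{corollary}
The second statement of Theorem \ref{thm:stable} holds if $T$ is complete multipartite and $r\ge\chi(T)$, and also if $r\ge168e(T)$. In these cases the extremal subgraphs are $r$-colorable when $H$ is edge critical, and are within $O(n^{2-1/v(H)})$ edges of being $r$-colorable otherwise.
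\end{corollary}

The pentagon is not covered by these statements, but the expected answer holds for it as well.

\begin{theorem}\label{thm:pentagon}
If $\epsilon>0$ is small and $n$ is large, then every $(C_5,K_3)$-extremal subgraph of an $\epsilon$-dense graph on $n$ vertices is contained in a blow-up of $C_5$. Its parts have size $(\frac15+o(1))n$, where the $o(1)$ term tends to $0$ as $\epsilon\to0$ and $n\to\infty$.
\end{theorem}

Near the threshold in Theorem \ref{thm:main}, the missing edges of $G$ may destroy all but an exponentially small (in $t$) fraction of the copies of $K_m(t)$. Extremal subgraphs then need not resemble the Tur\'an graph, so the usual stability approach is not available. Instead we cover the copies of $K_m(t)$ by nearly complete $m$-partite subgraphs, and show that only those covering many vertices contribute. The constant $1/3$ appears because three sets, each missing less than a third of the vertices, must have a common element.

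Section 2 collects the tools. The lower bounds in Theorem \ref{thm:main} are proved in Section 3 and the upper bounds in Section 4. Theorems \ref{thm:stable} and \ref{thm:pentagon} are proved in Section 5, and Section 6 lists what remains open.

\section{Preliminary results}

All graphs $F\subseteq G$ have the same vertex set $V$, of size $n$. We write $\mu(X)=|X|/n$ and call this the measure of $X$. A vertex counts as its own non-neighbor. For disjoint sets $X_1,\dots,X_r$, the graph $G[X_1,\dots,X_r]$ consists of all edges of $G$ joining two different sets. Let $d(T,F)$ be the probability that a random map $V(T)\to V$ is a homomorphism to $F$. Up to an error of $O(n^{v(T)-1})$, the number of copies of $T$ in $F$ is $d(T,F)n^{v(T)}/|\mathrm{Aut}(T)|$. The number $n$ is always large compared to all other parameters.

We use the following standard consequence of the removal lemma.

\begin{lemma}[see \cite{ASh}]\label{lem:removal}
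If $\chi(H)=r+1$, then every $H$-free graph can be made $K_{r+1}$-free by deleting $o(n^2)$ edges.
\end{lemma}

The next lemma turns approximate structure into exact structure. It combines the removal and reinsertion of vertices used in \cite{AShS,ASh} with a bound in the spirit of \cite{Al}.

\begin{lemma}\label{lem:clean}
Fix a graph $T$ on $p\ge2$ vertices, a graph $H$ with $\chi(H)=r+1\ge3$, and $\theta,c>0$. Let $F$ be a $(T,H)$-extremal subgraph of $G$. Let $W_1,\dots,W_r$ be disjoint sets of measure at least $3r\theta$, such that each vertex of $W_i$ has at most $\theta n$ non-neighbors, in $F$, in $\bigcup_{j\ne i}W_j$. Call $v$ \emph{poor} if for some $i\ne j$
$$\mu(N_F(v)\cap W_i)<r\theta\qquad\text{and}\qquad\mu(N_F(v)\cap W_j)\le\tfrac23\mu(W_j).$$
Suppose that for all such $v,i,j$, the vertex $v$ lies in at least $cn^{p-1}$ more copies of $T$ in the graph $G[W_1,\dots,W_i\cup\{v\},\dots,W_r]$ than in $F$. Then $F$ can be made $r$-colorable by deleting $O(\biex(n,H))$ edges.
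\end{lemma}

\begin{proof}
Put $h=v(H)$ and $b=\biex(n,H)$. A vertex of $W_i$ is adjacent to more than two thirds of every other $W_j$. Hence poor vertices lie outside all the sets $W_i$.

Call an edge $uv$ of $F$ \emph{rich} if, for some $i$, its ends have at least $(r-1)\theta n$ common neighbors in each $W_j$ with $j\ne i$. Choosing vertices greedily, we find at least $(\theta n)^r$ copies of $K_r$ with one vertex in each of these common neighborhoods and one in $W_i$. By the usual convexity argument \cite{E64}, $F$ has $\Omega(n^{rh})$ copies of $K_r(h)$ in which every class but the first is completely joined to both $u$ and $v$. By averaging, a single copy of $K_r(h)$ serves a constant fraction of all rich edges. These edges contain no member $D$ of $\mathcal D(H)$. Otherwise we could embed $H$, by placing the isolated vertices of $D$ in the first class and the remaining $r-1$ color classes of $H$ in the other classes. So there are $O(b)$ rich edges.

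Call $v$ \emph{central} if it has at least $r\theta n$ neighbors in every $W_j$. All edges from a central vertex to $W_1$ are rich. Hence only $O(b)$ edges meet central vertices.

Extend the sets $W_i$ to a partition $V_1,\dots,V_r$. A non-central vertex goes to a part $V_i$ such that it has fewer than $r\theta n$ neighbors in $W_i$, and for a poor vertex we use an index $i$ from the definition. The remaining central vertices are placed arbitrarily. A vertex of $V_i$ that is neither poor nor central is adjacent to more than two thirds of each $W_j$, $j\ne i$. An edge between two such vertices of $V_i$ is therefore rich. Thus, if $P$ is the set of poor vertices, only $O(b)$ edges of $F-P$ lie inside the parts.

The graph $G[V_1,\dots,V_r]$ is $H$-free. It contains all but $O(bn^{p-2})$ of the copies of $T$ in $F-P$. By the hypothesis, it has at least $c|P|n^{p-1}$ more copies meeting $P$ than $F$ has. As $F$ is extremal, $|P|n=O(b)$, and the lemma follows.
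\end{proof}

In the rest of this section $G$ is $\epsilon$-dense and $T=K_m(t)$, with classes $T_1,\dots,T_m$. Let $X=(X_1,\dots,X_m)$ be a tuple of disjoint sets. A map $\varphi$ \emph{follows} $X$ if $\varphi(T_i)\subseteq X_i$ for all $i$. It \emph{respects} $X$ if it follows some permutation of $X$. Let $Z_F(X)$ be the probability that a random map is a homomorphism from $T$ to $F$ that follows $X$, and put
$$\zeta(X)=Z_G(X)^{1/t},\qquad \zeta_*=\max_X\zeta(X).$$
Every homomorphism from $T$ to an $m$-partite graph respects its partition. Hence the maximum of $d(T,\cdot)$ over the $m$-partite subgraphs of $G$ is $m!\,\zeta_*^t$.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item $\zeta(X)\le\mu(X_i)$ for all $i$. Removing a set $S$ from all the sets $X_i$ lowers $\zeta(X)$ by at most $\mu(S)$.
\item If $q<t$ vertices are deleted from $T$, then a random map of the remaining graph is a homomorphism to $G$ following $X$ with probability at most $\zeta(X)^{t-q}$.
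\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a random map of $T-T_i$. If $y$ is a homomorphism following $X$, let $f(y)$ be the measure of the set of common neighbors of its image in $X_i$. Otherwise let $f(y)=0$. Then $\zeta(X)=(\E f^t)^{1/t}$, and part 1 follows from Minkowski's inequality, applied to one class at a time. By Jensen's inequality, deleting $q_i$ vertices from $T_i$ replaces the probability $Z$ by at most $Z^{1-q_i/t}$. Part 2 follows, since $\prod_i(1-q_i/t)\ge1-q/t$.
\end{proof}

\begin{lemma}\label{lem:count}
If $m=2$ then $\zeta_*\ge\frac14(1-\epsilon)^t$. For every $m$ there is a constant $C_m$ such that $\zeta_*\ge e^{-C_m\epsilon t}$ whenever $1/t\le\epsilon\le1/(8m)$.
\end{lemma}

\begin{proof}
Let $z_j(s)=d(K_j(s),G)$. A random partition shows that $\zeta_*^t\ge m^{-mt}z_m(t)$. By convexity $z_2(t)\ge(1-\epsilon)^{t^2}$, which gives the first claim.

For the second we argue as in the proof of the Erd\H{o}s--Stone theorem \cite{ESt}. Let $j<m$ and fix a homomorphism from $K_j(2s)$ to $G$. At least half of the vertices $v$ are non-adjacent to the images of at most $4j\epsilon s\le s/2$ vertices of $K_j(2s)$. Keep $s$ random vertices in each class. Such a vertex $v$ is adjacent to the images of all kept vertices with probability at least $3^{-4j\epsilon s}$, because $\frac{s-i}{2s-i}\ge\frac13$ for $i\le s/2$. Jensen's inequality gives
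$$z_{j+1}(s)\ge z_j(2s)\big(\tfrac12\,3^{-4j\epsilon s}\big)^s .$$
As $z_1(s)=1$, iteration yields $z_m(t)\ge\exp(-O(t+\epsilon t^2))$.
\end{proof}

For $\epsilon\le\beta\le1$ put $\omega(\beta)=\beta(1-\epsilon/\beta)^t$. This is an increasing function of $\beta$.

\begin{lemma}\label{lem:void}
Let $1\le s\le t$. Let $(a_1,\dots,a_t;b_1,\dots,b_s)$ be chosen uniformly among the homomorphisms from $K_{t,s}$ to $G$ that have all $a_i$ in $X_1$ and all $b_j$ in $X_2$. If $\mu(O)\ge\beta\ge\epsilon$, then the expected measure of the set of common neighbors of $b_1,\dots,b_s$ in $O$ is at least $\omega(\beta)$. If moreover $O\subseteq X_1$, then $\Pr[a_1\in O]\ge\omega(\beta)$.
\end{lemma}

\begin{proof}
Given the $a_i$, the $b_j$ are independent and uniform in some set $Y$. Let $x_v$ be the fraction of $Y$ that is not adjacent to $v$. The average of $x_v$ over $O$ is at most $\epsilon/\beta$, so the average of $(1-x_v)^s$ is at least $(1-\epsilon/\beta)^t$. This proves the first claim. The second follows, since given the $b_j$, the vertex $a_1$ is uniform among their common neighbors in $X_1$.
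\end{proof}

Let $\beta(X)$ denote the measure of the set of vertices not covered by $X$.

\begin{lemma}\label{lem:complete}
If $\zeta(X)\ge\epsilon$, then $\zeta_*\ge\zeta(X)\big(1+\beta(X)(1-\epsilon/\zeta(X))^t\big)$. If $m=2$ and $\beta(X)\ge\beta\ge\epsilon$, then $\zeta_*\ge\zeta(X)(1+\omega(\beta))$.
\end{lemma}

\begin{proof}
We may assume that $\zeta(X)>0$. Let $O$ be the uncovered set. Take a uniformly random homomorphism to $G$ following $X$, and let $N$ be the common neighborhood of the image of $T-T_1$. Adding $O$ to $X_1$ multiplies $Z_G(X)$ by at least
$$\E\Big(1+\frac{\mu(N\cap O)}{\mu(N\cap X_1)}\Big)^t\ge\big(1+\E\mu(N\cap O)\big)^t .$$
Apply Lemma \ref{lem:norm} with $S$ the set of non-neighbors of a vertex $v$. It shows that $\Pr[v\in N]\ge(1-\epsilon/\zeta(X))^t$, which gives the first bound. The second follows from Lemma \ref{lem:void}.
\end{proof}

The last tool is a container lemma, proved by the method of Kleitman and Winston \cite{KW}. An \emph{$\alpha$-frame} in a graph $F'$ is a tuple $X$ of $m$ disjoint independent sets, such that each vertex of $X_i$ has at most $\alpha n$ non-neighbors in each $X_j$ with $j\ne i$.

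\begin{lemma}\label{lem:frames}
Let $F'\subseteq G$ be $K_{m+1}$-free. Suppose that $0<\lambda\le\zeta_*$, $0<\gamma\le1$ and $q=m+\lfloor1/\alpha\rfloor<t$. The probability that a random map is a homomorphism from $T$ to $F'$ that follows no $\alpha$-frame $X$ with $\zeta(X)>\zeta_*/(1+\gamma)$ is at most
$$(2mt/\lambda)^q(1+\gamma)^{-t}\,\zeta_*^t .$$
\end{lemma}

\begin{proof}
Given a homomorphism $\varphi$ we build a set $S\subseteq V(T)$, starting with the first vertex of each class. Let $Y_i$ be the common neighborhood of $\varphi(S\setminus T_i)$ in $F'$. Then $\varphi(T_i)\subseteq Y_i$. As $F'$ is $K_{m+1}$-free, the sets $Y_i$ are independent and pairwise disjoint.

As long as there is an $x\in T_i$ such that $\varphi(x)$ has more than $\alpha n$ non-neighbors in some $Y_j$ with $j\ne i$, add $x$ to $S$. Each step lowers $\sum_j\mu(Y_j)$ by more than $\alpha$, so at the end $|S|\le q$. Let $X_i$ consist of the vertices of $Y_i$ with at most $\alpha n$ non-neighbors in each of the other sets $Y_j$. Then $X$ is an $\alpha$-frame, $\varphi$ follows it, and it is determined by $S$ and $\varphi|_S$.

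There are at most $(mt)^q$ choices for $S$. Fix $S$ and $\varphi|_S$ for which $\zeta(X)\le z:=\zeta_*/(1+\gamma)$. By Lemma \ref{lem:norm}, the rest of a random map is a homomorphism following $X$ with probability at most $z^{t-q}$. The bound follows since $z\ge\lambda/2$.
\end{proof}

\section{Maximizing the number of blow-ups of cliques}

The lower bounds in Theorem \ref{thm:main} are contained in the following statement.

\begin{theorem}\label{thm:lower}
Let $m=2$ and $\epsilon=c\frac{\ln t}{t}$ with $0<c<\frac13$ fixed, or let $m\ge3$ and $\epsilon=\frac{\ln\ln t}{2C_mt}$. Let $t$ be large. If $\chi(H)=m+1$ and $G$ is an $\epsilon$-dense graph on $n>n_0(H,t)$ vertices, then every $(K_m(t),H)$-extremal subgraph $F$ of $G$ can be made $m$-colorable by deleting $O(\biex(n,H))$ edges.
\end{theorem}

Throughout this section $T=K_m(t)$, and asymptotic notation refers to $t\to\infty$ unless stated otherwise. By Lemma \ref{lem:count} we have $\zeta_*\ge\lambda$, where $\lambda=\frac14(1-\epsilon)^t=t^{-c+o(1)}$ if $m=2$ and $\lambda=(\ln t)^{-1/2}$ if $m\ge3$. Put
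$$\rho=(1-4\epsilon/\lambda)^t,\qquad\xi=\rho^2t^{-6}.$$
Then $\rho=\exp(-t^{c+o(1)})$ if $m=2$, and $\rho=t^{-o(1)}$ if $m\ge3$. In both cases
\begin{equation}\label{eq:param}
\epsilon\ge1/t,\qquad\lambda\ge t^{-1/2},\qquad\epsilon/\lambda\le t^{-1/2},\qquad\rho\ge e^{-t}.
\end{equation}

Use Lemma \ref{lem:removal} to obtain a $K_{m+1}$-free graph $F'\subseteq F$. Up to errors that tend to $0$ as $n\to\infty$,
\begin{equation}\label{eq:ext}
d(T,F')=d(T,F)\ge m!\,\zeta_*^t .
\end{equation}
Since $\zeta_*\ge\lambda$, these errors are negligible in all that follows. The \emph{weight} of a set of maps is its probability divided by $\zeta_*^t$.

\begin{lemma}\label{lem:key}
There is a partition $U$ of $V$ into $m$ parts such that the homomorphisms from $T$ to $F$ that do not respect $U$ have weight at most $\xi$.
\end{lemma}

It suffices to prove this for $F'$, with $\xi/2$ in place of $\xi$. All frames below are frames in $F'$.

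\begin{proof}[Proof for $m\ge3$]
Put $\alpha=\lambda/(20m)$ and $\gamma=\alpha\rho=t^{-o(1)}$. Call an $\alpha$-frame $X$ \emph{good} if $\zeta(X)>\zeta_*/(1+\gamma)$. By Lemma \ref{lem:frames}, the homomorphisms following no good frame have weight at most $\exp(-t^{1-o(1)})<\xi/2$. In particular there is a good frame $X^0$.

Let $X$ be good. Its classes have measure greater than $\lambda/2$ by Lemma \ref{lem:norm}, and $\beta(X)<\alpha$ by Lemma \ref{lem:complete}. Hence for $v\in X_i$, the set $B(v)$ of non-neighbors of $v$ in $F'$ satisfies
$$\mu(B(v)\triangle X_i)\le m\alpha=\lambda/20 .$$
The class $X_i$ meets some class $X^0_j$. Applying the last inequality to a common vertex gives $\mu(X_i\triangle X^0_j)\le\lambda/10$. It follows that different classes of $X$ give different indices $j$, and that
$$\mu(B(v)\triangle X^0_j)\le3\lambda/20\qquad\text{for all }v\in X_i .$$
No vertex $v$ satisfies this inequality for two values of $j$. Let $U_j$ contain the vertices that satisfy it for $j$, and place the other vertices arbitrarily. Every map following a good frame respects $U$.
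\end{proof}

\begin{proof}[Proof for $m=2$]
Since $c<1/3$, we can fix constants
$$c<\beta_1<\frac13,\qquad\frac c{1-c}<\beta_2<\frac12,\qquad\alpha=\frac{1-2\beta_2}{20}.$$
For fixed $\beta$ we have $\omega(\beta)=t^{-c/\beta+o(1)}$. Lemmas \ref{lem:complete} and \ref{lem:frames} therefore show that, for fixed $c<\beta<1$, the homomorphisms following no $\alpha$-frame $X$ with $\beta(X)<\beta$ have weight at most
\begin{equation}\label{eq:bad}
\exp(-t^{1-c/\beta+o(1)}).
\end{equation}

For an $\alpha$-frame $X$, let $s_X$ be $1$ on $X_1$ and $-1$ on $X_2$. Suppose that two $\alpha$-frames $X,Y$ have more than $4\alpha n$ vertices in common, and let $v$ be one of them. For all but $2\alpha n$ of the common vertices $w$, both $s_X(v)s_X(w)$ and $s_Y(v)s_Y(w)$ are negative exactly when $vw$ is an edge of $F'$. So $s_Xs_Y$ takes the same value at $v$ as at most of the common vertices. It is therefore constant on the common vertices. This gives the following rule.

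\noindent$(*)$ \emph{Let $X^0$ belong to a family of $\alpha$-frames. Suppose that any two members have more than $4\alpha n$ common vertices, and that any two have a common vertex that also lies in $X^0$. Then there is a bipartition of $V$ that is respected by every map following a member of the family.}

\noindent Indeed, order the two classes of each member so that it agrees with $X^0$. Any two members then agree at one common vertex, and hence at all of them.

\emph{Step 1: a first bipartition.} The rule $(*)$ applies to the family of all $\alpha$-frames with $\beta(X)<\beta_1$, since $\beta_1<1/3$. By \eqref{eq:ext} and \eqref{eq:bad}, the resulting bipartition $U'$ satisfies
$$Z_{F'}(U')\ge(1-\xi_1)\zeta_*^t\ge(1-\xi_1)Z_G(U'),\qquad\text{where }\xi_1=\exp(-t^{\Omega(1)}).$$

\emph{Step 2: an almost spanning frame.} Let $M$ be the graph of the edges of $G[U'_1,U'_2]$ that are not in $F'$. Let $D_i$ be the set of vertices of $U'_i$ whose degree in $M$ is at least $\alpha n/2$. Put $\omega=\omega(\alpha/2)=t^{-O(1)}$. Let $(a_1,\dots,a_t;b_1,\dots,b_t)$ be a uniformly random homomorphism to $G$ following $U'$. By Step 1, it uses an edge of $M$ with probability at most $\xi_1$.

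Conditioned on $b_1=y$, the rest is a uniformly random homomorphism from $K_{t,t-1}$ to $G$ with sides in $U'_1\cap N_G(y)$ and $U'_2$. If $y\in D_2$, Lemma \ref{lem:void} shows that $a_1y\in M$ with conditional probability at least $\omega$. Thus $\Pr[b_1\in D_2]\le\xi_1/\omega<\omega$. This implies that $D_2\ne U'_2$ and, by Lemma \ref{lem:void} again, that $\mu(D_2)<\alpha/2$. The same holds for $D_1$.

Choose $x\in U'_1\setminus D_1$ and $y\in U'_2\setminus D_2$, and put
$$X^0_1=(U'_1\setminus D_1)\cap N_{F'}(y),\qquad X^0_2=(U'_2\setminus D_2)\cap N_{F'}(x).$$
These sets are independent, as $F'$ is triangle-free. Since $\epsilon\le\alpha/2$, they form an $\alpha$-frame with $\beta(X^0)\le3\alpha$.

\emph{Step 3: the final bipartition.} By the choice of $\alpha$, the rule $(*)$ applies to $X^0$ together with all $\alpha$-frames that have $\beta(X)<\beta_2$. Let $U$ be the resulting bipartition. The homomorphisms that do not respect it have weight at most $\exp(-t^{1-c/\beta_2+o(1)})$. This is less than $\xi/2$, because $1-c/\beta_2>c$.
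\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We verify the hypotheses of Lemma \ref{lem:clean} with $r=m$ and $\theta=2\epsilon$. The following fact is used twice.

\noindent$(**)$ \emph{Suppose that $\zeta(X)\ge\zeta_*-2\epsilon$ and $uv\in E(G)$. Map one vertex of $T_1$ to $u$ and one vertex of $T_2$ to $v$. With probability at least $\rho\zeta_*^t$, a random map of the other vertices follows $X$ and completes a homomorphism to $G$.}

\noindent To see this, remove the non-neighbors of $u$ and $v$ from $X$. Lemma \ref{lem:norm} gives the lower bound $(\zeta_*-4\epsilon)^t\ge\rho\zeta_*^t$.

Let $U$ be given by Lemma \ref{lem:key}. By \eqref{eq:ext} we have $Z_F(U)\ge(1-\xi)\zeta_*^t$. Hence $\zeta(U)\ge\zeta_*-\epsilon$ and $Z_G(U)-Z_F(U)\le\xi\zeta_*^t$. By $(**)$, between any two parts at most $\xi n^2/\rho$ edges of $G$ are missing from $F$. Let $W_i$ consist of the vertices of $U_i$ that meet at most $\epsilon n$ of these missing edges. For $W=(W_1,\dots,W_m)$ we get
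$$\beta(W)\le\frac{m^2\xi}{\rho\epsilon}\le m^2\rho t^{-5}\le\epsilon .$$
Therefore $\mu(W_i)\ge\zeta(W)\ge\zeta_*-2\epsilon\ge3m\theta$, and the sets $W_i$ are as Lemma \ref{lem:clean} requires. By Lemma \ref{lem:norm}, $Z_G(U)-Z_G(W)\le t\beta(W)\zeta_*^{t-1}$. So the homomorphisms from $T$ to $F$ that do not respect $W$ have weight at most
$$\xi+m!\,t\beta(W)/\lambda\le\rho t^{-3}.$$

We need a similar bound for $T-x$, where $x\in T_1$. Let $y$ be a random map of $T-T_1$. Let $a$ be the measure of the common neighborhood of its image in $F$, with $a=0$ if $y$ is not a homomorphism to $F$. If $y$ is a homomorphism sending the classes into distinct sets $W_j$, let $b$ be the measure of the part of this neighborhood in the unused set. Otherwise let $b=0$. The homomorphisms from $T$ and from $T-x$ to $F$ that do not respect $W$ have probabilities $\E(a^t-b^t)$ and $\E(a^{t-1}-b^{t-1})$, respectively. Considering the cases $a\ge\epsilon$ and $a<\epsilon$ separately, we get
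\begin{equation}\label{eq:rooted}
\E(a^{t-1}-b^{t-1})\le\epsilon^{-1}\E(a^t-b^t)+\epsilon^{t-1}\le\rho t^{-2}\zeta_*^t+\epsilon^{t-1}.
\end{equation}

Now let $v$ be poor, with indices $i,j$, and put $G_v=G[W_1,\dots,W_i\cup\{v\},\dots,W_m]$. Map $x$ to $v$ and the rest of $T$ randomly. Suppose that the result is a homomorphism to $F$ but not to $G_v$. Then either its restriction to $T-x$ does not respect $W$, or an entire class is mapped into $N_F(v)\cap W_i$. The first event is bounded by \eqref{eq:rooted}, and the second has probability at most $m(2m\epsilon)^t$.

On the other hand, the set $W_j\cap N_G(v)\setminus N_F(v)$ has measure at least $\mu(W_j)/3-\epsilon\ge\epsilon$. Map a fixed vertex of $T_2$ into this set and apply $(**)$. With probability at least $\epsilon\rho\zeta_*^t$ we obtain a homomorphism to $G_v$ that is not a homomorphism to $F$. By \eqref{eq:param},
$$\epsilon\rho\zeta_*^t-\rho t^{-2}\zeta_*^t-\epsilon^{t-1}-m(2m\epsilon)^t\ge\tfrac12\epsilon\rho\lambda^t .$$
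The right side does not depend on $n$. As $T$ is vertex transitive, $v$ lies in $\Omega(n^{mt-1})$ more copies of $T$ in $G_v$ than in $F$, as $n\to\infty$. Lemma \ref{lem:clean} completes the proof.
\end{proof}

\section{Host graphs beyond the threshold}

The upper bounds in Theorem \ref{thm:main} follow from the next result. As in \cite{BKS}, the host is a random graph whose edge probabilities depend on a partition of the vertices.

\begin{theorem}\label{thm:upper}
Let $m=2$ and $\epsilon=c\frac{\ln t}t$ with $c>\frac13$ fixed, or let $m\ge3$ and $\epsilon=C'_m\frac{\ln\ln t}t$ with $C'_m$ large. For all large $t$ and all $n>n_0(t)$ there is an $\epsilon$-dense graph on $n$ vertices with a $K_{m+1}$-free subgraph that has more than $1.4$ times as many copies of $K_m(t)$ as any $m$-partite subgraph.
\end{theorem}

\begin{proof}
\emph{The construction.} Split $V$ into clusters, ignoring rounding. There are $3m$ \emph{heavy} clusters $P^s_i$, where $s\in[3]$ and $i\in[m]$, each of measure $\eta$. There are three \emph{light} clusters $L_1,L_2,L_3$, each of measure $\ell$. The remaining vertices form a further light cluster $L_0$. The parameters are as follows.
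\begin{itemize}
\item If $m=2$, let $\sigma<1/10$ be a small positive constant, $\eta=\sigma$ and $\ell=1/3-2\eta$. Here $L_0$ is empty.
\item If $m\ge3$, let $\sigma=1/(2m)$ and $\eta=\ell=1/\ln t$.
\end{itemize}
Put
$$K=\frac{m+1}{\sigma}\ln\frac1\eta,\qquad K'=(4m+2)K,\qquad A=(1+2\sigma)\ln t .$$
Note that $e^K=t^{o(1)}$ and $e^K\ge\eta^{-2m-2}\ge4m$.

Define three tuples $X^1,X^2,X^3$. Start with $X^s_i=P^s_i$. Add $L_2\cup L_3$ to $X^1_1$, and add $L_1\cup L_3$ to $X^2_1$. Add $L_1$ to $X^3_1$ and $L_2$ to $X^3_2$. If $m\ge3$, also add $L_0$ to $X^s_3$ for each $s$.

Every pair of clusters, equal or not, receives a \emph{cost}. A pair of light clusters costs $K$. The pair formed by $P^s_i$ and a cluster $Q$ costs
$$\begin{cases}
b_s&\text{if }Q=P^s_j\text{ with }j\ne i,\\
K&\text{if $Q$ is light and }Q\subseteq X^s_j\text{ with }j\ne i,\\
K'&\text{if }Q\subseteq X^s_i,\\
A&\text{if $Q$ is not covered by }X^s,
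\end{cases}$$
where $b_s\in[0,K]$ is chosen below. Pairs of the first kind are called \emph{core} pairs. All other pairs cost at least $K$. In the random graph $G$, two vertices whose clusters form a pair of cost $b$ are joined with probability $e^{-b/t}$, independently of all other pairs.

The expected number of non-neighbors of a vertex is at most $1+(K'+Aw)n/t$, where $w$ is the measure of the clusters at cost $A$ from its own. We have $w\le1/3+2\sigma$ if $m=2$, and $w\le(3m+3)/\ln t$ if $m\ge3$. So for suitable $\sigma$ or $C'_m$, the graph $G$ is $\epsilon$-dense with high probability.

Let $F$ be the union of the three graphs $G[X^s_1,\dots,X^s_m]$. Every set $X^s_i$ is independent in $F$. A clique containing a vertex of $P^s_i$ is covered by $X^s$, so it has at most $m$ vertices. Edges of $F$ between light clusters join $L_1$ to $L_2$, or $L_0$ to another light cluster. Hence $F$ is $K_{m+1}$-free.

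Let $T=K_m(t)$. Give a map $V(T)\to V$ the value $\exp(-\frac1t\sum b)$, where the sum runs over the costs of the images of the edges of $T$. The \emph{mass} of a set of maps is the sum of their values divided by $n^{mt}$. Let $Z(X)$ be the mass of the maps following $X$. By the counting lemma (see \cite{Lo}), with high probability $Z_G(X)-Z(X)\to0$ as $n\to\infty$, uniformly in $X$. The analogous statement holds for $d(T,F)$. We may therefore work with masses, and from now on asymptotic notation refers to $t\to\infty$.

The number $Z(X^s)^{1/t}$ is at least $\eta^m$ when $b_s=0$, and at most $e^{-K}<\eta^m$ when $b_s=K$. Choose $b_s$ so that
$$Z(X^s)=\eta^{mt}\qquad\text{for }s=1,2,3 .$$

\emph{The maps that matter.} For a permutation $\pi$ of $[m]$, say that a map is \emph{near} $(s,\pi)$ if, for every $i$, it sends at least $(1-\sigma)t$ vertices of $T_i$ to $P^s_{\pi(i)}$. We claim that a map sending at most $\sigma t^2$ edges to non-core pairs is near some $(s,\pi)$.

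Pick a random vertex from each class of $T$. With probability at least $1-\sigma$, all pairs among them are sent to core pairs. In this event the clusters of any $m-1$ of them determine the cluster of the last one. Hence each class has at least $(1-\sigma)t$ vertices in a single cluster. Since $(m+1)\sigma<1$, these $m$ clusters form core pairs with each other, and the claim follows.

Thus the maps that are near no $(s,\pi)$ have mass at most $e^{-K\sigma t}=o(\eta^{mt})$. It follows that each of the $3\cdot m!$ permuted tuples $X^s$ contributes its own mass of $(1-o(1))\eta^{mt}$, and so
\begin{equation}\label{eq:three}
d(T,F)\ge(3-o(1))\,m!\,\eta^{mt}.
\end{equation}

\emph{The $m$-partite subgraphs.} Let $U$ be a partition of $V$ into $m$ parts. Put $\tau(s,\pi)=\sum_i\mu(X^s_{\pi(i)}\setminus U_i)$. We claim that the maps that follow $U$ and are near $(s,\pi)$ have mass at most
\begin{equation}\label{eq:near}
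\eta^{mt}\Big(2^{-t}+\exp\big(-\tfrac14t\,\tau(s,\pi)e^{-mK}+o(1)\big)\Big).
\end{equation}
We may assume that $\pi$ is the identity. Write $\tau=\tau(s,\pi)$ and $Y_i=X^s_i\cap U_i$. If $\mu(Y_i)<\eta^{2m+2}$ for some $i$, then the mass is at most $2^t\eta^{(m+1)t}\le2^{-t}\eta^{mt}$. So assume that $\mu(Y_i)\ge e^{-K}$ for all $i$.

Call a vertex of $T_i$ \emph{stray} if it is mapped outside $Y_i$. A stray vertex of $T_i$ is mapped either into some $X^s_j\cap U_i$ with $j\ne i$, and these sets have total measure at most $\tau$, or to a vertex not covered by $X^s$. In the first case it has at least $(1-\sigma)t\ge t/2$ edges of cost $K'$ to non-stray vertices. In the second case it has at least $(1-\sigma)t$ such edges of cost $A$.

All pairs between different classes of $X^s$ cost at most $K$. Hence adding a vertex of $T_i$, with image in $Y_i$, to partial maps that follow $Y$ multiplies their mass by at least $e^{-(m-1)K}\mu(Y_i)\ge e^{-mK}$. For every $R\subseteq V(T)$, the maps of $T-R$ following $Y$ therefore have mass at most $e^{mK|R|}Z(Y)$. Summing over the possible sets $R$ of stray vertices, the mass in question is at most
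$$Z(Y)\Big(1+e^{mK}\big(\tau e^{-K'/2}+t^{-(1-\sigma)(1+2\sigma)}\big)\Big)^{mt}
\le Z(Y)\exp\big(\tfrac14t\tau e^{-mK}+o(1)\big).$$
Here we used $(1-\sigma)(1+2\sigma)>1$, $e^K=t^{o(1)}$ and $e^K\ge4m$.

Next, enlarging $Y_i$ to $X^s_i$ multiplies $Z^{1/t}$ by at least $1+\mu(X^s_i\setminus Y_i)e^{-mK}$. Indeed, given the images of the other classes, the contribution of one vertex of $T_i$ is at most $1$ before the change and grows by at least $\mu(X^s_i\setminus Y_i)e^{-mK}$. Consequently
$$Z(Y)\le\eta^{mt}(1+\tau e^{-mK})^{-t}\le\eta^{mt}\exp(-\tfrac12t\tau e^{-mK}),$$
which proves \eqref{eq:near}.

The bound \eqref{eq:near} is always at most $(1+o(1))\eta^{mt}$, and it is $o(\eta^{mt})$ unless $\tau(s,\pi)<\eta/2$. For each $s$, the last inequality holds for at most one $\pi$. It cannot hold for all three values of $s$. Indeed, for $s=1$ it puts the majorities of $L_2$ and $L_3$ in the same part, for $s=2$ it does the same for $L_1$ and $L_3$, and for $s=3$ it puts the majorities of $L_1$ and $L_2$ in different parts. Therefore $Z(U)\le(2+o(1))\eta^{mt}$. Every $m$-partite subgraph of $G$ thus has $d(T,\cdot)\le(2+o(1))m!\,\eta^{mt}$, and comparison with \eqref{eq:three} finishes the proof.
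\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together prove Theorem \ref{thm:main}.

\section{Maximizing the number of other graphs}

Let $2\le\chi(T)\le r$ and $p=v(T)$. Let $f(x)$ be the value of $d(T,\cdot)$ on a complete $r$-partite graph whose parts have measures $x_1,\dots,x_r$. Let $f_*$ be the maximum of the polynomial $f$ on the simplex.

\begin{lemma}\label{lem:parts}
There is an $\eta=\eta(T,r)>0$ with the following property. If an $r$-partite graph $J$ satisfies $d(T,J)\ge f_*-\kappa$ with $\kappa\le\eta$, then all its parts have measure at least $\eta$, and at most $\kappa\eta^{-p}n^2$ pairs from different parts are non-adjacent.
\end{lemma}

\begin{proof}
Fix an edge $ab$ of $T$. Suppose that $f$ attains its maximum at a point with an empty part. Take a homomorphism from $T$ to the corresponding graph, and split the part containing the image of $b$ into two halves. All old homomorphisms survive, and a positive proportion of new ones appear, which send $a$ and $b$ to different halves. This is a contradiction. So all maximizers of $f$ are interior points, and the first claim follows by compactness. Each non-adjacent pair from different parts destroys at least $(\eta n)^{p-2}$ homomorphisms that send $ab$ to this pair. This gives the second claim.
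\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Suppose that $T$ is $r$-stable. Then the maximum of $d(T,\cdot)$ over $K_{r+1}$-free graphs tends to $f_*$. Choose $\kappa$ small in terms of $T$ and $r$, and then choose $\epsilon\le\kappa$ small in terms of $\kappa$. Implicit constants in this part of the proof depend only on $T$ and $r$.

Let $F$ be a $(T,H)$-extremal subgraph of an $\epsilon$-dense graph $G$. Comparison with an $r$-partite subgraph shows that $d(T,F)\ge f_*-O(\epsilon)$. By Lemma \ref{lem:removal} and stability, $F$ differs in at most $\kappa n^2$ pairs from a complete $r$-partite graph. By Lemma \ref{lem:parts}, its parts $U_i$ have measure at least $\eta$. Put $\theta=\sqrt\kappa$, and let $W_i$ consist of the vertices of $U_i$ with at most $\theta n$ non-neighbors in $F$ outside $U_i$. The sets $W_i$ cover all but $O(\theta n)$ vertices, so $\mu(W_i)\ge\eta/2\ge3r\theta$.

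Let $v$ be poor, with indices $i,j$, and put $G_v=G[W_1,\dots,W_i\cup\{v\},\dots,W_r]$. A copy of $T$ through $v$ that lies in $F$ but not in $G_v$ uses another uncovered vertex, an edge inside one of the sets $W_l$, or an edge from $v$ to $W_i$. There are $O(\theta)n^{p-1}$ such copies.

In the other direction, take an edge $ab$ of $T$ and a proper $r$-coloring that gives $a$ and $b$ the colors $i$ and $j$. Map $a$ to $v$, map $b$ into $W_j\setminus N_F(v)$, and map every other vertex to the set $W_l$ of its color. There are at least $\frac13(\eta n/2)^{p-1}$ such maps, and all but $O(\epsilon)n^{p-1}$ of them are embeddings into $G_v$. None is an embedding into $F$. For small $\kappa$, Lemma \ref{lem:clean} applies and gives the second statement.

Conversely, assume that the second statement holds with some $\epsilon<1$. Let $J$ be a $K_{r+1}$-free graph whose number of copies of $T$ is within $o(n^p)$ of the maximum. Form $G$ by adding each non-edge of $J$ independently with probability $1-\epsilon/2$. With high probability $G$ is $\epsilon$-dense. Moreover, by Chernoff's bound, in every partition into $r$ parts the number of crossing non-edges of $G$ is $\epsilon/2$ times that of $J$, up to an error of $o(n^2)$.

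Apply the assumption with $H=K_{r+1}$. It gives an $r$-partite subgraph of $G$ with at least as many copies of $T$ as $J$, and hence with $d(T,\cdot)\ge f_*-o(1)$. By Lemma \ref{lem:parts}, its parts have measure at least $\eta$, and $G$ misses only $o(n^2)$ crossing pairs. So $J$ also misses only $o(n^2)$ crossing pairs. Outside a set of $o(n)$ vertices, every vertex of $J$ has $o(n)$ non-neighbors in the other parts. An edge between two such vertices of the same part would extend greedily to a $K_{r+1}$. Hence $J$ has $o(n^2)$ edges inside the parts, and $T$ is $r$-stable.
\end{proof}

For pentagons we use the solution of Erd\H{o}s's pentagon problem \cite{G,HHKNR}, in the stability form given by \cite[Theorems 3.1 and 3.2]{HHKNR}. It says that a triangle-free graph with at least $(1-o(1))(n/5)^5$ pentagons differs from a balanced blow-up of $C_5$ in $o(n^2)$ pairs.

\begin{proof}[Proof of Theorem \ref{thm:pentagon}]
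Fix a small $\kappa>0$, and let $\epsilon\le\kappa$ be small in terms of $\kappa$. Let $F$ be extremal in an $\epsilon$-dense graph $G$. Intersecting $G$ with a balanced blow-up of $C_5$ shows that $F$ has at least $(1-O(\epsilon))(n/5)^5$ pentagons. So $F$ differs in at most $\kappa n^2$ pairs from a balanced blow-up with parts $A_i$, $i\in\mathbb Z_5$.

Some vertex $u$ lies in at least $(1-O(\epsilon))(n/5)^4$ pentagons of $F$. For any other vertex $v$, replacing its neighborhood by $N_F(u)\cap N_G(v)$ creates no triangle, and puts $v$ in at least $(1-O(\epsilon))(n/5)^4$ pentagons. By extremality, every vertex of $F$ already lies in that many.

Fix $v$, and let $a_i$ be the fraction of $A_i$ adjacent to it. As $F$ is triangle-free, $a_ia_{i+1}=O(\kappa)$ for all $i$. The number of pentagons through $v$ is therefore
$$\Big(\sum_ia_{i-1}a_{i+1}+O(\kappa)\Big)(n/5)^4 .$$
No two consecutive numbers $a_i$ exceed $\kappa^{1/3}$, so at most one term of the sum exceeds $\kappa^{1/3}$. Hence there is an $i$ with $a_{i-1},a_{i+1}\ge1-O(\kappa^{1/3})$. Call it the type of $v$.

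Two vertices whose types are equal or differ by $2$ have a common neighbor, so they are not adjacent. The types thus define a homomorphism from $F$ to $C_5$. A vertex of $A_i$ whose type is not $i$ lies in $\Omega(n)$ of the altered pairs, so there are only $O(\kappa n)$ such vertices. This gives the sizes of the parts.
\end{proof}

\section{Concluding remarks and open problems}
\begin{itemize}
\item For $m=2$, the graph $F$ of Section 4 is homomorphic to $C_5$, with $L_1,L_2,P^1_2,L_3,P^2_2$ in cyclic order. So $\frac13$ is the correct constant for each individual edge critical $3$-chromatic graph $H$ that has no homomorphism to $C_5$. We do not know the constant for other graphs, such as longer odd cycles.

\item For $m\ge3$ we have determined only the order of $\epsilon(m,t)$. Does $t\,\epsilon(m,t)/\ln\ln t$ converge, and to what? Our lower bound on it is governed by Lemma \ref{lem:count}, that is, by the least possible density of $K_m(t)$ in an $\epsilon$-dense graph.

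\item When $\chi(H)>m+1$, Theorem \ref{thm:stable} shows that the threshold for $K_m(t)$ is positive, but does not give its order in $t$.

\item The method of Section 3 needs $t$ to be large. It does not give the exact thresholds for counting cliques, and in particular it does not address the conjecture of \cite{BKS} on the case $T=K_2$, $H=K_3$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} P. Allen, Dense $H$-free graphs are almost $(\chi(H)-1)$-partite, Electron. J. Combin. 17, R21, (2010).

\bibitem{AShS} N. Alon, A. Shapira and B. Sudakov, Additive approximation for edge-deletion problems, Ann. of Math. 170, 371--411, (2009).

\bibitem{ASh} N. Alon and C. Shikhelman, $H$-free subgraphs of dense graphs maximizing the number of cliques and their blow-ups, arXiv:1706.05642, (2017).

\bibitem{BKS} J. Balogh, P. Keevash and B. Sudakov, On the minimal degree implying equality of the largest triangle-free and bipartite subgraphs, J. Combin. Theory Ser. B 96, 919--932, (2006).

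\bibitem{BSTT} A. Bondy, J. Shen, S. Thomass\'e and C. Thomassen, Density conditions for triangles in multipartite graphs, Combinatorica 26, 121--131, (2006).

\bibitem{CL} W. Chen and X. Liu, Strong stability from vertex-extendability and applications in generalized Tur\'an problems, arXiv:2406.05748, (2024).

\bibitem{E64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2, 183--190, (1964).

\bibitem{E83} P. Erd\H{o}s, On some problems in graph theory, combinatorial analysis and combinatorial number theory, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1--17, (1984).

\bibitem{ESt} P. Erd\H{o}s and A. Stone, On the structure of linear graphs, Bull. Amer. Math. Soc. 52, 1087--1091, (1946).

\bibitem{Ge} D. Gerbner, Some stability and exact results in generalized Tur\'an problems, arXiv:2204.04600, (2022).

\bibitem{GH} D. Gerbner and H. Hama Karim, Stability from graph symmetrization arguments in generalized Tur\'an problems, J. Graph Theory 107, (2024); corrected version at arXiv:2303.17718.

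\bibitem{G} A. Grzesik, On the maximum number of five-cycles in a triangle-free graph, J. Combin. Theory Ser. B 102, 1061--1066, (2012).

\bibitem{HHKNR} H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine and A. Razborov, On the number of pentagons in triangle-free graphs, J. Combin. Theory Ser. A 120, 722--732, (2013).

\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, Discrete Math. 41, 167--172, (1982).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3, 50--57, (1954).

\bibitem{Lo} L. Lov\'asz, Large Networks and Graph Limits, Amer. Math. Soc., (2012).

\bibitem{QXG} B. Qian, C. Xie and G. Ge, On the minimal degree condition of graphs implying some properties of subgraphs, arXiv:2102.01338, (2021).

\bibitem{T} P. Tur\'an, On an extremal problem in graph theory, Mat. Fiz. Lapok 48, 436--452, (1941).

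\bibitem{WKZ} Y. Wang, L. Kang and X. Zhao, Tur\'an-good monotonicity thresholds, arXiv:2608.17134, (2026).

\end{thebibliography}
\end{document}
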